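\documentclass[amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A universal mass limit for quark stars in entropy-based $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wald formula assigns an $f(R)$ Lagrangian to any horizon entropy $S$, and quark stars in several such theories have been reported to reach the mass of the secondary of GW190814. We bound the mass of these stars analytically for an arbitrary increasing entropy. If $S/S_{\rm BH}$ has no finite positive limit at large area, there is no asymptotically flat star. This is the case for the Barrow, Tsallis--Cirto and Kaniadakis models. For every other increasing entropy, and also for every convex or concave $f$, an isolated static MIT bag star has mass $M<0.1119\,(4\pi B)^{-1/2}$ and radius $r_s<0.382\,(4\pi B)^{-1/2}$. The bounds hold at all central pressures. They extend to any matter with surface density $4B$, sound speed at most $1/\sqrt3$ and pressure decreasing outward. For $B=60$ MeV/fm$^3$ they read $M<2.40\,M_\odot$ and $r_s<12.1$ km. In none of these theories can such a star be the secondary of GW190814 unless $B<55.3$ MeV/fm$^3$.
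\end{abstract}

\maketitle

\section{Introduction}

The area law for black-hole entropy \cite{BH} has many proposed deformations, among them the Tsallis--Cirto, Barrow, R\'enyi and Kaniadakis entropies \cite{entropies}. To test a deformation with stars one needs field equations. The Wald entropy \cite{Wald} supplies them. In $f(R)$ gravity it equals the area term multiplied by $f_R=df/dR$, so a prescribed entropy fixes $f$ once the area is expressed through the curvature \cite{DL,Anand,JARS}.

Quark stars are a convenient probe because the MIT bag equation of state (EoS), $\rho=3p+4B$, has a single scale. For $B=60$ MeV/fm$^3$ the heaviest star in general relativity (GR) has $M\simeq1.96\,M_\odot$ and a radius of about $10.7$ km \cite{Witten}. This is well below the $2.50$--$2.67\,M_\odot$ of the secondary of GW190814 \cite{GW}. Jayawiguna, Al Ghifari, Rohim and Sulaksono \cite{JARS} integrated the stellar equations for the four entropies above at this value of $B$. They obtained masses of about $2.6\,M_\odot$, and concluded that the Barrow, Tsallis--Cirto and R\'enyi models can describe both this object and the light star in HESS J1731$-$347 \cite{HESS}.

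Other determinations of the maximum mass also treat one Lagrangian at a time. For $f=R+\alpha R^2$, numerical integration gives strange stars up to about 10\% heavier than in GR \cite{Staykov,ACO}, and Ref.~\cite{ACOO} argues against a strange-star interpretation of GW190814 in $f(R)$ gravity. The analytic results known to us for general $f(R)$ or scalar--tensor theories are of Buchdahl type \cite{Buchdahl}. They restrict the compactness, and they involve the model or the scalar field of the solution. They do not give a mass limit that is independent of $f$.

In the present work we prove such a limit. For every increasing entropy, and for every convex or concave $f$, an isolated static quark star satisfies
\begin{equation}\label{headline}
M<2.40\,M_\odot\left(\frac{60\ {\rm MeV/fm^3}}{B}\right)^{1/2},\qquad
r_s<12.1\ {\rm km}\left(\frac{60\ {\rm MeV/fm^3}}{B}\right)^{1/2}.
\end{equation}
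The argument is analytic and assumes neither weak fields, small couplings nor stability. We also show that the heavy stars of Ref.~\cite{JARS} are not exceptions. Three of the four models have no asymptotically flat star, and the fourth is GR with a rescaled Newton constant. We use units $G=c=1$.

Section II gives the reconstruction and defines the stars under study. Section III treats the asymptotic conditions and the four named entropies. Section IV derives inequalities for the stellar structure, and Section V combines them into the mass limit. Section VI concludes.

\section{Entropy principle in $f(R)$ gravity}

\subsection{Black-hole entropy}

Let $s=S_{\rm BH}$ be a quarter of the horizon area. The theory associated with an entropy $S(s)>0$ is defined for $R\ge0$ by
\begin{equation}\label{recon}
f_R(R)=\frac{S(s)}{s},\qquad s=\frac{c_0}{R}.
\end{equation}
Reference \cite{JARS} takes $c_0=2\pi$, and the de Sitter branch of Ref.~\cite{Anand} has $c_0=12\pi$. The value of $c_0$ will play no role. There is no cosmological term, so $f(0)=0$ whenever $f_R(0)$ is finite. We write
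\begin{equation}
\phi=f_R,\qquad \sigma=\ln\phi,\qquad U=Rf_R-f,\qquad h=2f-Rf_R .
\end{equation}
The mass limit will hold if a solution satisfies any one of the following conditions:
\begin{itemize}
\item[(a)] $h\ge0$ everywhere;
\item[(b)] $U\ge0$ everywhere;
\item[(c)] $U\le0$ outside the star.
\end{itemize}
Every nondecreasing entropy with finite $f_R(0)$ gives (a). Indeed, $f_R/R=S/c_0$ is then nonincreasing in $R$, so
\begin{equation}
f(R)=\int_0^R \bar R\,\frac{f_R(\bar R)}{\bar R}\,d\bar R\ \ge\ \frac12Rf_R(R).
\end{equation}
This is an integrated form of the identity $f_R-Rf_{RR}=dS/ds$ of Ref.~\cite{Anand}. Independently of any entropy, a convex $f$ with $f(0)=0$ gives (b) and a concave one gives (c), for both signs of $R$. Thus (b) includes the theories obeying the usual stability condition $f_{RR}>0$ \cite{SF}, and (c) includes those with $f_{RR}<0$.

\subsection{Stellar configurations}

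The field equations and their trace are \cite{SF}
\begin{equation}\label{field}
\phi R_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+g_{\mu\nu}\Box\phi=8\pi T_{\mu\nu},
\qquad 3\Box\phi=h-8\pi(\rho-3p),
\end{equation}
for a perfect fluid of energy density $\rho$ and pressure $p$. The metric is
\begin{equation}
-N^2dt^2+\frac{dr^2}{Y^2}+r^2d\Omega^2,\qquad Y^2=1-\frac{2m(r)}{r},
\end{equation}
and a prime denotes $d/dr$.

By a \emph{star} we mean a solution with a regular center, with $N$, $Y$ and $\phi$ finite and positive, and with vacuum for $r>r_s$. The fields are smooth on each side of $r_s$, and $N,N',Y,\phi,\phi'$ are continuous there. At infinity we impose the conditions of Refs.~\cite{JARS,ACO},
\begin{equation}\label{AF}
R\to0,\qquad m\to M,\qquad N\to1 .
\end{equation}
The star is \emph{isolated} if also
\begin{equation}\label{iso}
r^2\phi'\to0 .
\end{equation}
This says that it has no long-range scalar charge, so that the far field is the Schwarzschild field of mass $M$.

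A \emph{quark star} is a star whose matter satisfies
\begin{equation}\label{matter}
p\ge0,\qquad p(r_s)=0,\qquad \rho(r_s)=4B>0,\qquad (\rho-3p)'\le0 .
\end{equation}
For the MIT bag EoS, $\rho-3p=4B$ is constant and the last condition is automatic. It also holds for any EoS with $0<dp/d\rho\le1/3$ if the pressure decreases outward.

\section{Some non-extensive entropies}

We first ask which entropies are compatible with Eq.~\eqref{AF}. For power-law Lagrangians, phase-space studies have shown that the generic static exterior is not asymptotically flat \cite{CB}. The following statement covers every exterior and every $f$.

\stm{Proposition 1} \textit{In any star, $\phi$ tends to a finite positive limit $\phi_\infty$, and $r\phi'/\phi$ and $rN'/N$ tend to zero.}

\pf Put $\tau=\ln r$, $n=\ln N$ and $\Gamma=Y/N$, so that $\Gamma\to1$. A subscript $\tau$ denotes a derivative. Define
\[
P=\Gamma(2+\sigma_\tau),\qquad Q=NY(1-n_\tau).
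\]
The function $f$ cancels from the differences of the mixed components of Eq.~\eqref{field}. In vacuum, the $tt-rr$ and $tt-\theta\theta$ differences are
\begin{equation}\label{PQ}
P_\tau=\frac{(P-2\Gamma)(3\Gamma-P)}{\Gamma},\qquad
Q_\tau=\frac1\Gamma-(1+\sigma_\tau)Q .
\end{equation}

Fix a small $\epsilon>0$ and take $\tau$ large. Then $P_\tau$ is negative for $P\le2-\epsilon$ and for $P\ge3+\epsilon$, and positive for $2+\epsilon\le P\le3-\epsilon$. In each range it is bounded away from zero. If $P\le2-\epsilon$ at such a $\tau$, the quadratic term sends $P$ to $-\infty$ at finite $\tau$, which is impossible. Hence $P\to2$ or $P\to3$. In the second case $\sigma_\tau\to1$, so $Q\to1/2$ and $n_\tau\to1/2$, contradicting $N\to1$. Therefore $\sigma_\tau\to0$, $Q\to1$ and $n_\tau\to0$.

The quantities $a=1-Q/N$ and $c=NP-2$ thus tend to zero. Since $Y=1+O(e^{-\tau})$, we have $n_\tau=a+O(e^{-\tau})$ and $\sigma_\tau=c+O(e^{-\tau})$. Equation \eqref{PQ} becomes
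\[
a_\tau=c-a^2-ac+O(e^{-\tau}),\qquad c_\tau=2a+c+ac-c^2+O(e^{-\tau}).
\]
For large $\tau$ this gives $(ac)_\tau\ge\frac14(a^2+c^2)-O(e^{-\tau})$. As $ac\to0$, the function $a^2+c^2$ is integrable. So is $(\sigma-a)_\tau=a^2+ac+O(e^{-\tau})$, and $\sigma$ has a finite limit.\epf

Since $R\to0$, a star can exist only if $S/s$ has a finite positive limit as $s\to\infty$. The Newton constant that governs distant orbits is then $1/\phi_\infty$. We identify it with the measured one and set $\phi_\infty=1$, except in Sec.~III\,B.

For a nondecreasing entropy with $S/s=1+O(s^{-1/2})$, which allows logarithmic corrections, every star is isolated. To see this, note that outside the star
\[
(r^2NY\phi')'=\frac{r^2Nh}{3Y}\ge0,
\]
so $r^2\phi'$ has a limit, possibly $+\infty$. If the limit were nonzero, then $|\phi-1|\gtrsim1/r$ and hence $R\gtrsim1/r^2$. Since $h=R\,[1+o(1)]$, integration would give $\phi'\gtrsim1/r$, and $\phi$ would diverge.

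\subsection{Tsallis--Cirto and Barrow entropies}

Here $S=s^{1+\delta}$, with $\delta=\Delta/2$ in the Barrow case. Then $f_R=(c_0/R)^\delta$ tends to $\infty$ or to $0$ as $R\to0$, so there is no star for any $\delta\ne0$. The same holds for the first-order expansion used in Ref.~\cite{JARS}, for which $f_R=1+\delta\ln|2\pi/R|$.

\subsection{R\'enyi entropy}

For $S=\lambda^{-1}\ln(1+\lambda s)$ with fixed $\lambda>0$ we have $S/s\to0$, and again there is no star. Reference \cite{JARS} instead uses $f=c_1R$ with the constant $c_1=\bar\lambda^{-1}\ln|1+\bar\lambda|$. This is GR with Newton constant $1/c_1$. In geometric units its stars are the GR stars with bag constant $B/c_1$, so masses and radii are multiplied by $\sqrt{c_1}$.

For $\bar\lambda=-0.712$ one has $\sqrt{c_1}=1.32$, which accounts for the values $2.6\,M_\odot$ and $14.2$ km reported there. The gain disappears when the Newton constant of the theory is set to its measured value.

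\subsection{Kaniadakis entropy}

For $S=\kappa^{-1}\sinh(\kappa s)$ with $\kappa\neq0$, the ratio $S/s$ diverges. So does its truncation $1+\kappa^2s^2/6$. Neither version admits a star.

\section{Structure of quark stars}

In this section we consider an isolated quark star with $\phi_\infty=1$. A subscript $s$ denotes the value at the surface, taken from inside for discontinuous quantities.

\subsection{Dimensionless equations}

The metric $\tilde g_{\mu\nu}=\phi g_{\mu\nu}$ obeys the Einstein equations \cite{Whitt,Staykov}. Its areal radius is $x=r\sqrt\phi$ and its lapse is $A=N\sqrt\phi$. Let $\ell$ be its radial proper distance, and let $y=dx/d\ell=Y(1+r\sigma'/2)$. The total density and radial pressure are
\begin{equation}
\tilde\rho=\frac{\rho}{\phi^2}+K+V,\qquad \tilde p_r=\frac{p}{\phi^2}+K-V,\qquad
K=\frac{3}{32\pi}\Big(\frac{d\sigma}{d\ell}\Big)^2,\qquad V=\frac{U}{16\pi\phi^2}.
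\end{equation}
The Einstein equations give $d(y/A)/d\ell=-4\pi x(\tilde\rho+\tilde p_r)/A\le0$, and $y/A\to1$ by Proposition 1. Hence $y>0$, and $x$ is a global radial coordinate.

A dot will denote $x\,d/dx$. In the manner of Bondi \cite{Bondi}, we use the dimensionless variables
\begin{gather}
v=\frac{1-y^2}{2},\qquad \gamma=\frac{\dot A}{A},\qquad z=-y\dot\sigma,\qquad
k=\frac38z^2,\qquad d=k-4\pi x^2V,\nonumber\\
w=\frac{\pi x^2(\rho+p)}{\phi^2},\qquad b=\frac{\pi x^2(\rho-3p)}{\phi^2},\qquad
j=-\frac{\pi x^3}{\phi^2}\frac{d(\rho-3p)}{dx},\qquad \beta=b-d .
\end{gather}
Inside the star $0<b\le w$ and $j\ge0$, and at the surface $b=w$. Outside, $w=b=j=0$. For the MIT bag EoS, $j$ vanishes identically.

We have $4\pi x^2\tilde\rho=3w+\beta+2k$ and $4\pi x^2\tilde p_r=w-\beta$. The $tt$ and $rr$ Einstein equations are therefore
\begin{equation}\label{ein}
\dot v=3w+\beta+2k-v,\qquad \gamma y^2=v+w-\beta .
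\end{equation}
Hydrostatic equilibrium, $\dot p=-(\rho+p)\dot N/N$, and the definitions give
\begin{equation}\label{wb}
\dot w=(2-4\gamma)w-j,\qquad \dot b=\Big(2+\frac{2z}{y}\Big)b-j .
\end{equation}
Since $\tilde\Box\sigma=\phi^{-2}\Box\phi$, the trace equation reads
\begin{equation}\label{z}
\dot z+(1+\gamma)z=\frac{8b}{3y}-\frac{x^2h}{3y\phi^2}.
\end{equation}
From $dU=R\,d\phi$ we get $\dot V=-hz/(16\pi y\phi^2)$. Combining this with Eq.~\eqref{z}, the terms containing $h$ cancel:
\begin{equation}\label{d}
\dot d=2d+\frac{2bz}{y}-2k(\gamma+2),\qquad \dot\beta=2\beta+2k(\gamma+2)-j .
\end{equation}
The function $f$ does not appear in Eqs.~\eqref{ein}, \eqref{wb} and \eqref{d}. It acts on them only through $z$, which is what makes a universal bound possible.

The quantities $v,\gamma,z,d$ are continuous at the surface. At infinity, Proposition 1 and Eqs.~\eqref{AF} and \eqref{iso} give
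\begin{equation}\label{lim}
\gamma\to0,\qquad xv\to M,\qquad xz\to0,\qquad V\to0 .
\end{equation}

\stm{Lemma 1} \textit{Outside the star $d\ge0$, the ratio $d/x^2$ is nonincreasing, and $x^2d\to0$.}

\pf By Eqs.~\eqref{d} and \eqref{lim},
\[
\frac{d}{x^2}=\int_x^\infty\frac{2k(\gamma+2)}{\bar x^3}\,d\bar x=o(x^{-4}).
\]
Thus $d\ge0$ on any interval $(x_1,\infty)$ of the exterior on which $\gamma>-2$, and such intervals exist. There $\gamma=(v+d)/(1-2v)>-1/2$. By continuity the interval extends to the surface.\epf

\subsection{Interior region}

Define
\begin{equation}\label{JD}
J=\frac1x\int_0^xj\,d\bar x\ \ge0,\qquad D=v-w-\frac\beta3-\frac{4J}{3},\qquad \eta=\frac{D}{w+D}.
\end{equation}
For a bag star in GR, $\eta$ is the fraction by which $\rho-B$ lies below its interior average. The next lemma says that a strong gravitational field $\gamma$ requires a large contrast $\eta$. It uses none of the conditions (a)--(c).

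\stm{Lemma 2} \textit{For $0<x\le x_s$ we have $\beta\le w$, $D>0$ and}
\begin{equation}\label{region}
0<\gamma<\min\Big\{\frac97\eta,\ \eta+\frac18,\ 1\Big\}.
\end{equation}

\pf Let $\Pi=w-\beta$. Equations \eqref{ein}, \eqref{wb} and \eqref{d}, together with $\dot J=j-J$, give
\begin{align}
\dot\Pi-2\Pi&=-4\gamma w-2k(\gamma+2),\label{Pi}\\
\dot D+D&=4\gamma w+\tfrac23k(1-\gamma),\label{Ddot}\\
\dot\gamma&=2\gamma(1-\gamma)+\frac{4\gamma w-3D-4J-2k(1-\gamma)}{y^2}.\label{gdot}
\end{align}

\emph{Step 1: $\Pi$ has no zero with $v>0$ before the surface.} At such a zero $\gamma>0$, so $\dot\Pi<0$. While $\Pi\le0$ we have $\beta\ge w>0$, so $xv$ increases and $v$ stays positive. Thus $\dot\Pi<0$ at any later zero, and $\Pi$ cannot return to zero. This contradicts $\Pi_s=d_s\ge0$.

The same contradiction arises if $\Pi/x^2\le0$ at the center. In that case $v>0$ and $\Pi<0$ for small $x>0$; when $\Pi/x^2$ vanishes at the center, the second inequality follows from Eq.~\eqref{Pi}. Hence $\Pi/x^2>0$ at the center.

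Let $x_1\le x_s$ be the largest radius such that $\Pi>0$ on $(0,x_1)$. We prove the lemma on $(0,x_1]$. If $x_1<x_s$, then $\beta=w$ there, and Eq.~\eqref{JD} with $D>0$ gives $v>0$. This has just been excluded, so $x_1=x_s$.

\emph{Step 2: the center.} Near $x=0$, both $w$ and $\gamma$ are asymptotic to positive multiples of $x^2$. Integrating Eq.~\eqref{Ddot} gives $D\ge\frac45\gamma w\,[1+o(1)]$, and so $\eta\ge\frac45\gamma\,[1+o(1)]$. Since $4/5>7/9$, Eq.~\eqref{region} holds for small $x$.

\emph{Step 3: differential inequalities.} As long as $0<\gamma\le1$, Eq.~\eqref{Ddot} keeps $D>0$, so $0<\eta<1$. Using $\beta\le w$,
\begin{equation}\label{lower}
\gamma y^2=2w-\frac{2\beta}{3}+D+\frac{4J}{3}\ \ge\ \frac{4w}{3}+D+\frac{4J}{3}\ \ge\ \frac{4-\eta}{3}\,(w+D).
\end{equation}
In particular $\gamma$ cannot reach zero. The terms containing $k$, $j$ and $J$ in Eqs.~\eqref{wb}, \eqref{Ddot} and \eqref{gdot} can only increase $\dot\eta$ and decrease $\dot\gamma$. Dropping them, we obtain
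\begin{align}
\dot\eta&\ge(1-\eta)(4\gamma-3\eta),\label{etain}\\
\dot\gamma&\le2\gamma(1-\gamma)+\frac{w+D}{y^2}\,[4\gamma(1-\eta)-3\eta].\label{gin}
\end{align}
By Eq.~\eqref{lower}, the factor $(w+D)/y^2$ is at most $3\gamma/(4-\eta)$.

\emph{Step 4: the boundary of the region.} The upper boundary in Eq.~\eqref{region} consists of three segments.

On $\gamma=9\eta/7$, with $0<\eta\le7/16$, the bracket in Eq.~\eqref{gin} equals $3\eta(5-12\eta)/7$. Hence
\[
\frac7\gamma\Big(\frac97\dot\eta-\dot\gamma\Big)\ge1+3\eta-\frac{9\eta\max\{5-12\eta,0\}}{4-\eta}>0 .
\]
The last step holds because
$(1+3\eta)(4-\eta)-9\eta(5-12\eta)=105\eta^2-34\eta+4$ has negative discriminant.

On $\gamma=\eta+1/8$, with $7/16\le\eta\le7/8$, the bracket equals $\frac12+\frac12\eta-4\eta^2<0$. Hence
\[
\dot\eta-\dot\gamma\ge(1-\eta)\Big(\eta+\frac12\Big)-2\Big(\eta+\frac18\Big)\Big(\frac78-\eta\Big)
=\Big(\eta-\frac12\Big)^2+\frac1{32}>0 .
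\]

On $\gamma=1$, with $\eta\ge7/8$, the bracket equals $4-7\eta<0$, so $\dot\gamma<0$.

On each segment the solution would be moving strictly into the region. It therefore cannot reach the boundary from inside.\epf

\subsection{Exterior region}

\stm{Lemma 3} \textit{In case {\rm(c)}, $d=\sigma=0$ outside the star and the exterior is Schwarzschild. In cases {\rm(a)} and {\rm(b)}, $V\ge0$ outside the star, and in case {\rm(a)} also $z\ge0$ there. In all three cases}
\begin{equation}\label{ext}
M\le x_s(v_s+d_s),\qquad \sigma_s\le\sqrt{8d_s/3}.
\end{equation}

\pf In case (c) we have $k\le d$, so Eq.~\eqref{d} gives $\dot d\ge-2(1+\gamma)d$. Then $x^2A^2d$ is nonnegative and nondecreasing, and it tends to zero by Lemma 1. Hence $d=k=V=0$, so $\sigma=0$ and $xv=M$.

In case (a), Eq.~\eqref{z} shows that $xAz$ is nonincreasing. It tends to zero, so $z\ge0$. Then $\dot V\le0$, and $V\to0$ gives $V\ge0$. In both (a) and (b) we therefore have $0\le d\le k$ outside.

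The function $F=x(v+d)=x\gamma y^2$ satisfies
\[
\dot F=2x(d-k)-\frac{2kF}{y^2}.
\]
It is nonincreasing wherever it is nonnegative. By Lemma 2, $F_s>0$, so $F$ never exceeds $F_s$. Since $F\to M$, the first inequality follows.

For the second, put $\zeta=\sqrt{8d/3}\le|z|$, and note that
\[
1+\gamma\ge\frac{1-v}{y^2}=\frac{1+y^2}{2y^2}\ge\frac1y .
\]
Where $d>0$, Eq.~\eqref{d} gives $\dot\zeta=\zeta-(\gamma+2)z^2/\zeta$. Therefore
\[
\dot\sigma-\dot\zeta\ge|z|\Big(\gamma+2-\frac1y\Big)-\zeta\ge\zeta\Big(1+\gamma-\frac1y\Big)\ge0 .
\]
If $d$ vanishes at some radius, Lemma 1 and Eq.~\eqref{d} give $d=k=\sigma=0$ from there on. Otherwise $\sigma-\zeta\to0$ at infinity. In either case $\sigma_s\le\zeta_s$.\epf

\subsection{Scalar field at the surface}

It remains to bound $d_s$. Inside the star define
\begin{equation}\label{Zdef}
\omega=\frac{w}{y^2},\qquad \mu=1+\frac45\omega,\qquad Z=\frac{8(b+J)}{9y\mu}.
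\end{equation}
For a weakly gravitating bag star with $h=0$, Eq.~\eqref{z} has the solution $z\simeq8b/9$. The function $Z$ is a relativistic upper estimate of this solution.

\stm{Lemma 4} \textit{In each of the cases {\rm(a)}--{\rm(c)}, $d_s\le\frac38Z_s^2$.}

\pf Case (c) follows from Lemma 3. For the other two, Eq.~\eqref{lower} and $\gamma<1$ imply $\omega<3\gamma/4<3/4$ and $b+J<y^2$. Hence
\begin{equation}\label{aux}
3\mu<2(\gamma+2),\qquad Z/y<8/9 .
\end{equation}
By Eq.~\eqref{ein}, $-\dot y/y=\dot v/y^2=4\omega+2k/y^2-\gamma$. It follows that
\[
\frac{\dot\omega}{\omega}\le2-6\gamma+8\omega+\frac{4k}{y^2}<2+\frac{4k}{y^2},
\qquad \frac{\dot\mu}{\mu}<\frac85\omega+\frac{2k}{y^2}.
\]
Let $\theta=b/(b+J)\in(0,1]$. The logarithmic derivative of $b+J$ is $3\theta-1+2\theta z/y$. Adding the three contributions to $\dot Z/Z$ and using $3\theta+12\omega/5\ge3\theta\mu$, we find
\begin{equation}\label{Zdot}
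\frac{\dot Z}{Z}>3\theta\mu-1-\gamma+\frac{2\theta z}{y}.
\end{equation}
Note also that $8b/(3y)=3\theta\mu Z$.

In case (a), let $E=z-Z$. Equations \eqref{z} and \eqref{Zdot} give
\[
\dot E<-(1+\gamma)E-\frac{2\theta zZ}{y},
\]
which is negative wherever $E>0$. Since $E\to0$ at the center, $E\le0$ throughout the star. Lemma 3 gives $z_s\ge0$ and $d_s\le k_s$, so $d_s\le\frac38z_s^2\le\frac38Z_s^2$.

In case (b), let $E=d-\frac38Z^2$. Equations \eqref{d} and \eqref{Zdot} give
\[
\frac43(\dot E-2E)<3\theta\mu Z(z-Z)-(\gamma+2)(z^2-Z^2)-\frac{2\theta Z^2z}{y}.
\]
Where $E>0$, the inequality $d\le k$ implies $|z|>Z$. If $z>Z$, the first two terms have a negative sum by Eq.~\eqref{aux}, and the third is negative. If $z<-Z$, the second term is negative, and the other two sum to less than $\theta Zz(3\mu-2Z/y)<0$. So $E/x^2$ decreases wherever it is positive. Its central value is $-4\pi V\le0$, and hence $E\le0$ throughout the star.\epf

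The lemmas also hold if $\rho$ has finitely many downward jumps, as at a first-order phase transition. Then $j$ contains positive delta functions. Across a jump $v,\gamma,z,d,D$ and $b+J$ are continuous while $\eta$ and $Z$ increase, so every inequality is preserved.

\section{Result and discussion}

\stm{Theorem} \textit{Every isolated quark star with $\phi_\infty=1$ that satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} obeys}
\begin{equation}\label{main}
M\sqrt{4\pi B}<0.1119,\qquad r_s\sqrt{4\pi B}<0.382 .
\end{equation}
\textit{In case {\rm(c)} the constants can be replaced by $0.0964$ and $0.357$.}

\pf All quantities are evaluated at the surface, where $b=w$ and $\beta=w-d$. Put
\[
u=\frac{\gamma}{1+2\gamma}\in\Big(0,\frac13\Big),\qquad
\chi=\frac{3(1-\eta)}{4-\eta},\qquad \varepsilon=\frac{4J}{3u}.
\]
Solving $\gamma(1-2v)=v+d$ gives
\[
v=u-\frac{d}{1+2\gamma},\qquad v+d=u(1+2d),\qquad y^2=\frac{1+2d}{1+2\gamma}.
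\]
Equation \eqref{JD} is equivalent to $w=\chi\,(v+d/3-4J/3)$. Since $d\ge0$ and $\gamma<1$, we have $v+d/3\le u$. Therefore
\begin{equation}\label{wsurf}
w\le\chi u(1-\varepsilon),\qquad \omega\le\chi\gamma,\qquad 0\le\varepsilon<1 .
\end{equation}

The function $\chi$ decreases with $\eta$. The inequalities $\eta>7\gamma/9$ and $\eta>\gamma-1/8$ of Lemma 2 thus give
\begin{align}
\chi u&<\frac{3u(9-25u)}{36-79u}<0.127,\nonumber\\
\chi\gamma&<\frac{3\gamma(9-8\gamma)}{33-8\gamma}<0.27,\label{three}\\
\chi u^3&<\frac{3u^3(9-26u)}{33-74u}<0.00928 .\nonumber
\end{align}
The first two numerical bounds hold because $75u^2-37.033u+4.572$ and $24\gamma^2-29.16\gamma+8.91$ have negative discriminants. The third function has its maximum on $[0,1/3]$ at the smaller root of $1924u^2-1588u+297$. This root is $u=0.28642\ldots$, and the value there is $0.009273\ldots$

Since $\sqrt\omega/(1+4\omega/5)$ increases for $\omega<5/4$, Eqs.~\eqref{Zdef}, \eqref{wsurf} and \eqref{three} yield
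\begin{equation}
Z\le\frac89\,\frac{\sqrt{w\omega}}{1+4\omega/5}+\frac23\,\frac{\gamma\varepsilon}{\sqrt{1+2\gamma}}
<Z_0+0.385\,\varepsilon,\qquad Z_0=0.1354 .
\end{equation}
By Lemmas 3 and 4, $\sigma\le Z$ and $2d\le3Z^2/4$. Moreover $4\pi Bx_s^2=w\phi^2$ and $x_s^2=\phi r_s^2$. Thus
\begin{align}
M\sqrt{4\pi B}&\le u(1+2d)\,e^\sigma\sqrt w
\le\sqrt{\chi u^3}\,\exp\!\Big(Z+\frac34Z^2-\frac\varepsilon2-\frac{\varepsilon^2}{4}\Big),\label{Mfin}\\
4\pi Br_s^2&=we^\sigma\le\chi u\,e^{Z-\varepsilon}.\label{rfin}
\end{align}
We used $\ln(1-\varepsilon)\le-\varepsilon-\varepsilon^2/2$.

Now insert the bound on $Z$ into the exponent of Eq.~\eqref{Mfin}. The coefficient of $\varepsilon$ is $0.385(1+3Z_0/2)-1/2<0$, and that of $\varepsilon^2$ is $\frac34(0.385)^2-\frac14<0$. The exponent is therefore at most $Z_0+\frac34Z_0^2<0.1492$, and
\[
M\sqrt{4\pi B}<\sqrt{0.00928}\;e^{0.1492}<0.1119,\qquad
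4\pi Br_s^2<0.127\,e^{0.1354}<0.382^2 .
\]
In case (c), $d=\sigma=0$, and the two bounds reduce to $\sqrt{0.00928}<0.0964$ and $\sqrt{0.127}<0.357$.\epf

For $B=60$ MeV/fm$^3$ the length $(4\pi B)^{-1/2}$ is $31.65$ km, or $21.44\,M_\odot$. Equation \eqref{main} then becomes Eq.~\eqref{headline}. Together with Proposition 1, it gives an alternative that covers every nondecreasing entropy. Either $S/s$ has no finite positive limit and there is no star, or every isolated quark star obeys Eq.~\eqref{headline}. Table~\ref{tab} summarizes the outcome.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Model & Ref.~\cite{JARS}: $M/M_\odot$, $r_s$/km & This work\\ \hline
Barrow & $2.61,\ 13.72$ & no star\\
Tsallis--Cirto & $2.62,\ 13.72$ & no star\\
Kaniadakis & $2.6,\ 12.12$ & no star\\
R\'enyi, constant $\bar\lambda$ & $2.6,\ 14.20$ & GR with rescaled $G$\\ \hline
Any increasing entropy & -- & $M<2.40\,M_\odot$, $r_s<12.1$ km\\
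Any convex $f$ & -- & $M<2.40\,M_\odot$, $r_s<12.1$ km\\
Any concave $f$ & -- & $M<2.07\,M_\odot$, $r_s<11.3$ km\\ \hline
\end{tabular}
\caption{Static quark stars at $B=60$ MeV/fm$^3$. ``No star'' means that no solution with finite positive $f_R$ satisfies Eq.~\eqref{AF}. The last three rows refer to isolated stars.}
\label{tab}
\end{table}

A mass of at least $2.50\,M_\odot$ requires $B<55.3$ MeV/fm$^3$. For massless noninteracting quarks, the stability of ordinary matter requires $B\gtrsim58.9$ MeV/fm$^3$ \cite{Zdunik}. In this bag model, the secondary of GW190814 therefore cannot be an isolated static quark star for any allowed $B$ and any increasing entropy. The theorem does not exclude the light star in HESS J1731$-$347. What it excludes is an explanation of both objects through the choice of entropy.

The constants are not claimed to be optimal, but there is limited room to lower them. GR belongs to all three classes and attains $M\sqrt{4\pi B}\simeq0.092$ \cite{Witten}. The bound in case (c) is about 5\% above this value. The numerical gain of about 10\% in $R+\alpha R^2$ gravity \cite{Staykov} corresponds to $M\sqrt{4\pi B}\simeq0.10$. The general bound is thus within about 11\% of a mass that is reached in one of the theories it covers.

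\section{Conclusion}

We have obtained a mass and radius limit for quark stars that depends on the surface density alone. It holds for every increasing horizon entropy, for every convex or concave $f(R)$, and for all matter satisfying Eq.~\eqref{matter}. The mass can exceed the GR bag-model maximum by at most about 22\%, whereas GW190814 requires at least 27\% at $B=60$ MeV/fm$^3$. The Barrow, Tsallis--Cirto and Kaniadakis Lagrangians have no asymptotically flat stars at all.

A heavier quark star must therefore violate one of the hypotheses. It could rotate, be anisotropic, carry a long-range scalar charge, have a lower surface density, or have $\rho-3p$ increasing outward somewhere, as for matter with sound speed above $1/\sqrt3$. Suitable quark matter can already reach the GW190814 mass in GR \cite{Bombaci}, so such a mass would not by itself signal a non-extensive entropy. The optimal constant in Eq.~\eqref{main} remains open.

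\end{document}
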